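# A one-inequality proof of the characterization of bi-s\*-concave distribution functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Laha–Miao–Wellner characterization of bi-$s^*$-concave distribution functions. It treats all $s^*\le 1$ at once, including the bi-log-concave case of Dümbgen, Kolesnyk and Wilke. A single two-point inequality for the right derivative of $F$ shows that $F$ is differentiable and that its density is positive, bounded and locally Lipschitz. The other implications then take a few lines. We also show that $F''$ in the theorem must be read as an $L^1$-derivative, as in its earlier versions. With a merely almost-everywhere derivative, the equivalence is false.

## 1. The theorem

Write $s=s^*\le 1$ and $p=1-s\ge 0$. For a distribution function $F$ on $\mathbb R$, put
$$G=1-F,\qquad J=\{x:0<F(x)<1\},\qquad a=\inf J,\qquad b=\sup J .$$
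We assume that $F$ is *non-degenerate*, meaning $J\neq\emptyset$. Right-continuity then gives $a<b$.

Following [3, Definition 1], $F$ is *bi-$s$-concave* if:

- for $s<0$, the functions $F^s,G^s:\mathbb R\to[0,\infty]$ are convex;
- for $s=0$, the functions $\log F,\log G:\mathbb R\to[-\infty,0]$ are concave;
- for $0<s\le1$, $F^s$ is concave on $(a,\infty)$ and $G^s$ is concave on $(-\infty,b)$.

Let $E(t)=(1+st)_+^{1/s}$, where $0^{1/s}=\infty$ if $s<0$. For $s=0$, let $E(t)=e^t$.

**Theorem.** *Let $s\le1$ and let $F$ be non-degenerate. The following statements are equivalent. Each of (ii)–(iv) includes the requirement that $F$ be continuous on $\mathbb R$ and differentiable on $J$, with derivative $f$.*

**(i)** *$F$ is bi-$s$-concave.*

**(ii)** *For all $x,y\in J$,*
$$1-G(x)\,E\!\left(-\frac{f(x)}{G(x)}(y-x)\right)\;\le\; F(y)\;\le\; F(x)\,E\!\left(\frac{f(x)}{F(x)}(y-x)\right).$$

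**(iii)** *On $J$, the function $f/F^p$ is non-increasing and $f/G^p$ is non-decreasing.*

**(iv)** *On $J$, the function $f$ is bounded and strictly positive, and it has an $L^1$-derivative $f'=F''$ satisfying*
$$-p\,\frac{f^2}{G}\;\le\; f'\;\le\; p\,\frac{f^2}{F}\qquad\text{almost everywhere.}\tag{1}$$

*Moreover, when these statements hold, $f$ is locally Lipschitz on $J$, and the bounds in (ii) hold for all $x\in J$ and $y\in\mathbb R$.*

To have an $L^1$-derivative means to be locally absolutely continuous. Theorem 3 of [3] says only that $f$ is "differentiable almost everywhere on $J(F)$ with derivative $f'=F''$". If this is read without absolute continuity, then (iv) implies none of (i)–(iii), as Section 3 shows. Every other implication of that theorem holds exactly as printed and is contained in the statement above.

### Previous results

Dümbgen, Kolesnyk and Wilke [1, Theorem 1] proved the case $s=0$. Laha and Wellner [2, Theorem 2] and Laha, Miao and Wellner [3, Theorem 3] extended it to $s\le1$. Both [1] and [2] state (iv) with $f$ locally Lipschitz and $f'$ an $L^1$-derivative.

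These are the only proofs I know. All follow the cycle (i)⇒(ii)⇒(iii)⇒(iv)⇒(i) of [1]. Along the way they establish differentiability, positivity, boundedness and Lipschitz continuity by four separate arguments. The papers [2, 3] run the cycle once for $s<0$ and once for $s>0$, and quote [1] for $s=0$.

### What is new

The contribution is the proof, together with the counterexample in Section 3. We reverse the cycle and start from inequality (★) below. That inequality is available before $F$ is known to be differentiable, and it yields all four regularity properties.

Beyond elementary calculus, we use two textbook facts.

**(A)** A finite concave function on an open interval is locally Lipschitz and has a finite, non-increasing right derivative.

**(B)** A locally absolutely continuous function, in particular a locally Lipschitz one, is differentiable almost everywhere and is an indefinite integral of its derivative.

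## 2. Proof

For $u>0$, let $\varphi(u)=(u^s-1)/s$, read as $\log u$ when $s=0$. This is the Box–Cox transform [4]. Since $\varphi'(u)=u^{-p}>0$, it is increasing and has a smooth inverse.

### Restating (i)

Statement (i) is equivalent to:

**(i′)** *$F$ is continuous on $\mathbb R$, and $\varphi(F)$ and $\varphi(G)$ are concave on $J=(a,b)$.*

Under (i), $\varphi(F)$ is finite and concave on $(a,\infty)$, and so is $\varphi(G)$ on $(-\infty,b)$. These open intervals cover $\mathbb R$, so $F$ is continuous by (A).

Conversely, assume (i′). Then $\varphi(F(x))=\varphi(F(\min\{x,b\}))$ is concave on $(a,\infty)$, because it is a non-decreasing concave function of a concave function. For $s\le0$, extending it by $-\infty$ on $(-\infty,a]$ preserves concavity. Reflection gives the same conclusions for $G$, so (i) holds.

### (i′) ⇒ (iv)

By (A), $F=\varphi^{-1}(\varphi(F))$ is locally Lipschitz on $J$ and has a finite *right* derivative $f\ge0$. By (B), $F$ is an indefinite integral of $f$, so $f\not\equiv0$.

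The right derivatives of $\varphi(F)$ and $\varphi(G)$ are $f/F^p$ and $-f/G^p$. Both are non-increasing by (A). Using the first when $y\ge x$ and the second when $y\le x$, we get
$$\boxed{\;f(y)\;\le\; f(x)\left(\max\left\{\frac{F(y)}{F(x)},\frac{G(y)}{G(x)}\right\}\right)^{p}\quad\text{for all }x,y\in J.\;}\tag{★}$$

Take the supremum over $y$ in (★). For every $x\in J$,
$$0<\sup_J f\le \frac{f(x)}{(\min\{F(x),G(x)\})^p}<\infty .$$
So $f$ is both bounded and strictly positive.

Now take logarithms in (★), and also exchange $x$ and $y$:
$$|\log f(y)-\log f(x)|\le p\max\bigl\{|\log F(y)-\log F(x)|,\ |\log G(y)-\log G(x)|\bigr\}.$$
Since $\log F$ and $\log G$ are locally Lipschitz on $J$, so are $\log f$ and $f$. Hence $F$, an integral of the continuous function $f$, is differentiable on $J$ with $F'=f$. By (B), $f$ has an $L^1$-derivative.

Finally, wherever $f'$ exists,
$$\left(\frac f{F^p}\right)'=\frac1{F^p}\left(f'-p\frac{f^2}F\right),\qquad \left(\frac f{G^p}\right)'=\frac1{G^p}\left(f'+p\frac{f^2}G\right).\tag{2}$$
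The monotonicity of the two quotients therefore gives (1).

### (iv) ⇒ (iii)

Here $f$ is locally absolutely continuous and $F$ is $C^1$ on $J$. So $f/F^p$ and $f/G^p$ are locally absolutely continuous. By (1) and (2), their derivatives are almost everywhere $\le0$ and $\ge0$, respectively. Now apply (B).

### (iii) ⇒ (ii) ⇒ (i′)

The function $E$ is $\varphi^{-1}$, extended by $0$ below the range of $\varphi$ and by $\infty$ above it. Also, $\varphi(v)-\varphi(u)=u^s\varphi(v/u)$. Thus, for $u,v>0$ and $t\in\mathbb R$,
$$\varphi(v)\le\varphi(u)+u^{-p}t\iff \varphi(v/u)\le t/u\iff v\le u\,E(t/u).\tag{3}$$
Apply (3) with $(u,v,t)$ equal to
$$\bigl(F(x),\,F(y),\,f(x)(y-x)\bigr)\quad\text{and}\quad\bigl(G(x),\,G(y),\,-f(x)(y-x)\bigr).$$
This shows that (ii) says exactly that $\varphi(F)$ and $\varphi(G)$ lie below their tangent lines on $J$.

Statement (iii) says that these two functions have non-increasing derivatives. By the mean value theorem they then lie below their tangents, which is (ii). A function that lies below its tangents is their infimum, and so is concave. Thus (ii) implies (i′), and the cycle is closed.

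### The additional assertions

Local Lipschitz continuity of $f$ was proved above. Under (i), $\varphi(F)$ is concave on all of $(a,\infty)$. Its tangent inequality at $x\in J$ and (3) therefore give the upper bound in (ii) for every $y>a$. For $y\le a$ that bound is trivial, since $F(y)=0$. The lower bound follows in the same way from $G$. ∎

## 3. Absolute continuity cannot be dropped from (iv)

This section is not used in the proof.

**Proposition.** *There is a continuous distribution function $F$, continuously differentiable on $J=(0,1)$, such that $\frac12\le f\le\frac32$ and $f'=0$ almost everywhere on $J$, but $F$ is not bi-$s$-concave for any $s\le1$.*

*Proof.* Let $C$ be the Cantor function, and put $f=\frac12+C$ on $(0,1)$. Since $\int_0^1C=\frac12$, this is a probability density. It is continuous on $(0,1)$, satisfies the stated bounds, and has derivative zero almost everywhere.

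Take $x=\frac23$ and $y_n=x+3^{-n}$ for $n\ge2$. Then $C(x)=\frac12$ and $C(y_n)=\frac12+2^{-n}$. Since $F$ is Lipschitz, for each fixed $p\ge0$ we have
$$\frac{f(y_n)}{f(x)}=1+2^{-n},\qquad \left(\frac{F(y_n)}{F(x)}\right)^p=1+O(3^{-n}).$$
For large $n$, the derivative $f/F^p$ of $\varphi(F)$ is therefore larger at $y_n$ than at $x$. Hence $\varphi(F)$ is not concave. ∎

This $F$ satisfies (1) almost everywhere for every $s\le1$, yet it fails (i), and hence also (ii) and (iii). The step in [3] that needs absolute continuity is in (iv)⇒(i), where monotonicity of $(F^{s})'$ is inferred from the almost-everywhere sign of its derivative. The $L^1$ reading loses no bi-$s$-concave distribution, because (i) itself forces $f$ to be locally Lipschitz.

## 4. Comparison and credit

| Task | Proofs in [1–3] | Proof above |
|---|---|---|
| Range of $s$ | Separate cycles for $s<0$, $s=0$ and $s>0$ | One cycle |
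| Positivity and boundedness of $f$ | An argument by contradiction, then a separate estimate | Supremum of (★) |
| Lipschitz continuity of $f$ | Two decompositions of difference quotients, each estimated on compact intervals | Logarithm of (★) |
| Differentiability of $F$ | Comparison of left and right derivatives, for $F$ and for $G$ | Follows from the preceding row |
| Statement (ii) | Derived and then undone by algebra in each case | The single equivalence (3) |

The saving is not only in merging the three cases. Even for $s=0$, the proof removes the difference-quotient estimates of [1], the auxiliary lemma on Dini derivatives [1, Lemma 7], and the shrinking-interval argument used there to reach (1).

Several ideas are borrowed, although no result from these sources is assumed. The continuity argument with two half-lines, and the use of the two monotone hazard functions to control $f$, come from [1]. Statement (i′) is Definition 2 of [3]. Inequality (★) is the monotonicity in (iii), written for the right derivative as one ratio bound. Its form recalls a lemma of Csörgő and Révész [5], who bound ratios of density values by integrating a bound on $f'$. Here the ratio bound comes first and produces the regularity of $f$.

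## References

1. L. Dümbgen, P. Kolesnyk and R. A. Wilke, Bi-log-concave distribution functions, *J. Statist. Plann. Inference* **184** (2017), 1–17. arXiv:1508.07825.
2. N. Laha and J. A. Wellner, Bi-$s^*$-concave distributions, preprint (2017). arXiv:1705.00252.
3. N. Laha, Z. Miao and J. A. Wellner, Bi-$s^*$-concave distributions, *J. Statist. Plann. Inference* **215** (2021), 127–157. arXiv:2006.03989.
4. G. E. P. Box and D. R. Cox, An analysis of transformations, *J. Roy. Statist. Soc. Ser. B* **26** (1964), 211–252.
5. M. Csörgő and P. Révész, Strong approximations of the quantile process, *Ann. Statist.* **6** (1978), 882–894.

Numbering and quotations from [1–3] follow the arXiv versions.
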